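# Fronts of bistable forward–backward diffusion equations: a complete classification for continuous potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all monotone travelling fronts, continuous or not, of $u_t=P(u)_{xx}+g(u)$ for an arbitrary continuous $P$ and an arbitrary continuous bistable $g$. The speed of each front is given by a variational formula. We also prove that at most one front of positive speed satisfies the viscous admissibility condition, and that it exists exactly when one inequality between two variational quantities holds. The previous classification, due to Berti, Corli and Malaguti, required $P\in C^2$ with three monotone branches and the interior zero of $g$ inside the decreasing branch.

## 1. Introduction and results

We study
$$u_t=P(u)_{xx}+g(u),\qquad P,g\in C[0,1].$$
Unless stated otherwise, $g$ is bistable: $g(0)=g(1)=0$, $g<0$ on $(0,\gamma)$ and $g>0$ on $(\gamma,1)$, where $0<\gamma<1$.

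A *front* of speed $c$ is a nonincreasing function $\varphi:\mathbb R\to[0,1]$ with $\varphi(-\infty)=1$, $\varphi(+\infty)=0$ and
$$P(\varphi)''+c\varphi'+g(\varphi)=0\quad\text{in }\mathcal D'(\mathbb R).\tag{1}$$
We identify fronts that agree a.e. after a translation. Infinitely many jumps are allowed. The symmetry
$$\varphi(\xi)\to1-\varphi(-\xi),\qquad P(u)\to-P(1-u),\qquad g(u)\to-g(1-u),\qquad c\to-c\tag{S}$$
turns every statement about $c>0$ into one about $c<0$.

### Known results

Call $P$ *three-branch* if it is strictly increasing on $[0,\alpha]$ and $[\beta,1]$ and strictly decreasing on $[\alpha,\beta]$, where $0<\alpha<\beta<1$. Berti, Corli and Malaguti [1, Theorem 1.1] treat three-branch $P\in C^2$ with $\alpha<\gamma<\beta$, and fronts with finitely many jumps. They prove a trichotomy.

- If $P(1)>P(0)$, the fronts form a family parametrized by a closed interval. Each has one jump, and the speed is continuous and strictly monotone along the family.
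- If $P(1)=P(0)$, the only fronts are stationary step functions.
- If $P(1)<P(0)$, there is no front.

Continuous fronts were studied when $P'$ changes sign once [10, 2] or twice [7]. Shock fronts selected by various regularizations were constructed by geometric singular perturbation theory in [9, 5, 11]. For cubic $P$ and $g$, the paper [5] also exhibits shock fronts with a segment in the backward region. To my knowledge, no classification of discontinuous fronts was known outside the setting of [1].

### Definitions

A *reduction* of $P$ is a function $Q\in C[0,1]$ that equals $P$ at $0$ and $1$ and is constant on each component of $\{Q\ne P\}$.

For any front, $P$ takes the same value at the two ends of each jump interval $(\varphi(\xi+),\varphi(\xi-))$; see Lemma 1. Replacing $P$ by that value on each jump interval gives a reduction $Q$, the *reduced potential* of the front.

The front is *admissible* if $c(Q-P)\ge0$ on $[0,1]$. This is the hysteresis rule of Plotnikov [12] and Evans–Portilheiro [6], written for general $P$. It holds for limits of monotone viscous waves (Section 8).

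For $F\in C[0,1]$, let $M_aF(u)$ be the maximum of $F$ on the segment between $a$ and $u$. For $a\ne b$, in either order, let $I$ be the segment between $a$ and $b$, and put
$$\sigma_F(a,b)=\sup_h\left(\frac{2\big(\int_I h\,g\,|dM_aF|\big)^+}{\int_I h^2/|h'|\,du}\right)^{1/2}\in[0,\infty].\tag{2}$$
The supremum is over positive $h\in C^1(I)$ with $h'\neq0$ that decrease from $a$ towards $b$. We set $\sigma_F(a,a)=0$. The quotient is that of Benguria and Depassier [4], here applied to running maxima of the potential.

### New results

**Theorem 1 (all fronts).** *Let $Q$ be a reduction of $P\in C[0,1]$.*

**(a)** *If $Q$ is not constant, at most one front has reduced potential $Q$. If $Q$ is constant, the fronts with reduced potential $Q$ are the stationary step $1\to0$ and, when $P(\gamma)=P(0)$, the stationary steps $1\to\gamma\to0$.*

**(b)** *$Q$ is the reduced potential of a stationary front if and only if $Q$ is nondecreasing and $\int_0^1g\,dQ=0$.*

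**(c)** *$Q$ is the reduced potential of a front of speed $c>0$ if and only if:*

- **(C1)** *$Q$ is nondecreasing on $[0,\gamma]$, and $c=\sigma_Q(0,1)\ge\sigma_Q(1,\gamma)$;*
- **(C2)** *$\min\{\sigma_Q(m,1),\sigma_Q(m,\gamma)\}\le c$ for every $m\in(\gamma,1)$;*
- **(C3)** *$\max\{\sigma_Q(m,1),\sigma_Q(m,\gamma)\}>c$ for a.e. $m\in(\gamma,1)$ with $Q(m)\ne P(m)$.*

For admissible fronts, the jumps need not be prescribed.

**Theorem 2 (admissible fronts).** *Let $P\in C[0,1]$.*

**(a)** *An admissible front of positive speed exists if and only if*
$$\sigma_P(0,1)>0\quad\text{and}\quad\sigma_P(0,1)\ge\sigma_P(1,\gamma).$$
*It is then unique, and its speed is $\sigma_P(0,1)$. The first condition is equivalent to $\int_0^1 g\,dM_0P>0$.*

**(b)** *If $P(0)\le P\le P(1)$ on $[0,1]$, an admissible front exists for every bistable $g$.*

Now let $P$ be continuous and three-branch. By (S), we may assume $\gamma\le\beta$. Let
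$$L=[\max\{P(0),P(\beta)\},\ \min\{P(\alpha),P(1)\}],$$
which is empty exactly when $P(1)<P(0)$. For $p\in L$, let $\ell(p)\in[0,\alpha]$ and $r(p)\in[\beta,1]$ solve $P=p$. Let $Q_p$ equal $p$ on $[\ell(p),r(p)]$ and $P$ elsewhere. Put
$$A(p)=\sigma_P(0,\ell(p)),\quad B(p)=\sigma_{Q_p}(\ell(p),1),\quad J(p)=\int_0^1g\,dQ_p,\quad c_\alpha=\sigma_P(0,\alpha).$$

**Theorem 3 (three branches, any position of $\gamma$).** *The fronts are exactly the following.*

**(a)** *For each $p\in L$ with $A(p)\le B(p)$, one front with a single jump, from $r(p)$ to $\ell(p)$. Its speed $c(p)$ is continuous in $p$ and has the sign of $J(p)$. When positive, it equals $\sigma_{Q_p}(0,1)$.*

**(b)** *If $P(0)=P(\gamma)=P(1)$, the stationary steps $1\to\gamma\to0$.*

**(c)** *One further front, of speed $c_\alpha>0$, if $\gamma<\alpha$ and either*
$$P(1)\ge P(\alpha),\ \ c_\alpha>B(P(\alpha)),\qquad\text{or}\qquad P(1)<P(\alpha),\ \ c_\alpha\ge\sigma_P(1,\gamma).$$
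*It is continuous if $c_\alpha\ge\max\{\sigma_P(\beta,1),\sigma_P(\beta,\gamma)\}$. Otherwise it has exactly one jump, from $(\beta,1]$ into $(\alpha,\beta)$.*

*If $\alpha\le\gamma\le\beta$, then $A\equiv0$ and $c(p)$ is strictly decreasing on $L$.*

The case $P\in C^2$, $\alpha<\gamma<\beta$ gives [1, Theorem 1.1]. For $\gamma<\alpha$, each part of that trichotomy can fail.

**Corollary 4.** *Let $P$ be three-branch.*

**(a)** *If $P(1)\le P(0)$, some smooth bistable $g$ admits a discontinuous front of positive speed.*

**(b)** *If $P(0)<P(\beta)$ and $P(1)<P(\alpha)$, some smooth bistable $g$ admits no front at all, although $P(1)>P(0)$.*

Section 8 gives the monostable analogue of Theorem 2(a). Nonmonotone profiles and stability are not considered. The proofs use only standard real analysis, including the chain rule for continuous functions of bounded variation.

## 2. Phase variables

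We use a measure version of the classical reduction to a first-order equation. A *triple* for $P$, of speed $c$, consists of $y,Q\in C[0,1]$ and a locally finite measure $\rho\ge0$ on $(0,1)$ such that
$$dy=c\,du-g\,d\rho,\qquad dQ=y\,d\rho\qquad\text{on }(0,1),\tag{3}$$
$$y(0)=y(1)=0,\qquad Q(0)=P(0),\qquad Q(1)=P(1),\qquad\rho(\{Q\ne P\})=0.$$
Then $Q$ is a reduction of $P$. The function $y-cu$ is monotone on each side of $\gamma$, so $y$ has bounded variation and $|g|\rho$ is finite. By continuity of $y$ and $Q$, an atom of $\rho$ can occur only at $\gamma$, and only if $y(\gamma)=0$.

**Lemma 1.** *Fronts of speed $c$ correspond bijectively to triples of speed $c$. The jump intervals are the components of $(0,1)\setminus\operatorname{supp}\rho$, and $Q$ is the reduced potential.*

*Proof.* Let $\varphi$ be a front, $w=P(\varphi)$ and $v=w'+c\varphi$. Since $v'=-g(\varphi)$, both $v$ and $w$ have locally Lipschitz representatives, and $w(\xi)=P(\varphi(\xi\pm))$. Near each of $\pm\infty$ the function $v$ is monotone, so $w'$ has a limit in $[-\infty,\infty]$. This limit is zero because $w$ is bounded. Thus $v(-\infty)=c$ and $v(+\infty)=0$.

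For $0<u<1$, put
$$X(u)=\sup\{\xi:\varphi(\xi)>u\},\qquad\rho=-dX,\qquad Q=w\circ X,\qquad y=cu-v\circ X.$$
Then $\rho$ is the image under $\varphi$ of Lebesgue measure on $\{0<\varphi<1\}$. The maximal open intervals on which $X$ is constant are the jump intervals. A jump of $X$ corresponds to an interval on which $\varphi$, and hence $w$ and $v$, are constant. So $Q$ and $y$ are continuous, and $y(\varphi)=-w'$ a.e. on $\{0<\varphi<1\}$.

Integrating $v'=-g(\varphi)$ and $w'=-y(\varphi)$ between two values of $X$ gives (3). The boundary conditions hold because $(w,v)=(P(0),0)$ at $+\infty$ and on any half-line where $\varphi=0$, and similarly $(w,v)=(P(1),c)$ at the other end. If $u$ lies in no jump interval, it is one of the values $\varphi(X(u)\pm)$, so $Q(u)=P(u)$. On a jump interval, $Q$ is constant.

Conversely, given a triple, choose a right-continuous $X$ with $-dX=\rho$, and set
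$$\varphi(\xi)=|\{u\in(0,1):X(u)>\xi\}|.$$
This function decreases from $1$ to $0$ and has image measure $\rho$ on $(0,1)$.

Let $(F,f)$ be either $(Q,y)$ or $(cu-y,g)$. Then $dF=f\,d\rho$, and $f$ vanishes at $0$, at $1$ and at any atom of $\rho$. For $\xi_1<\xi_2$ and $u_i=\varphi(\xi_i)$, it follows that
$$F(u_1)-F(u_2)=\int_{\{u_2<\varphi<u_1\}}f(\varphi)\,d\xi=\int_{\xi_1}^{\xi_2}f(\varphi)\,d\xi.$$
Hence $Q(\varphi)'=-y(\varphi)$ and $(c\varphi-y(\varphi))'=-g(\varphi)$. Since $Q(\varphi)=P(\varphi)$ a.e., (1) holds.

Finally, $(c,\rho)$ determines both the triple and the front, so the two constructions are inverse to each other. ∎

System (3) is invariant under $(u,y)\to(-u,-y)$, with $g$, $Q$ and $\rho$ carried along. We call this *reversal*, and use it only on $[\gamma,1]$, where $g\ge0$.

## 3. A scalar problem

Let $\nu$ be a finite atomless signed measure on $[a,b]$, and let $c\ge0$. Consider continuous solutions of
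$$dY=c\sqrt{2Y^+}\,du-d\nu.\tag{4}$$
Let $S$ be the supremum in (2) with $g\,|dM_aF|$ replaced by $d\nu$.

**Lemma 2.**

**(a)** *Let $Y,\tilde Y$ solve (4) with data $(c,\nu)$ and $(\tilde c,\tilde\nu)$. If $\tilde c\ge c$, $\tilde\nu\le\nu$ and $\tilde Y(b)\le Y(b)$, then $\tilde Y\le Y$.*

*For the remaining parts, assume $\nu\le0$ on $[a,\theta]$ and $\nu\ge0$ on $[\theta,b]$, for some $\theta\in[a,b]$.*

**(b)** *There is a unique solution $Y_c$ with $Y_c(b)=0$. In the uniform norm, it depends continuously on $c$ and on the function $u\mapsto\nu([u,b])$. Put $y_c=\sqrt{2Y_c^+}$. On $[\theta,b]$ we have $Y_c\ge0$, and $y_c-cu$ is nonincreasing.*

**(c)** *$Y_c(a)>0$ if and only if $c<S$. In particular, $S>0$ if and only if $\nu([a,b])>0$.*

**(d)** *If $\theta>a$, then $S\le\sqrt{2\nu([\theta,b])}/(\theta-a)$. In this case a number $c>0$ equals $S$ if and only if $Y_c(a)=0$ and $y_c\ge c(u-a)$ on $[a,\theta]$.*

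**(e)** *If $\theta=a$ and $S\le c$, then $\nu([a,u])\le c^2(u-a)^2/2-Y_c(u)$ for all $u\in[a,b]$.*

*Proof.* (a) The difference $\tilde Y-Y$ is nondecreasing wherever it is positive. A positive value would therefore persist up to $b$.

(b) Peano's theorem, applied to $Y-\nu([u,b])$, gives a solution, which is global by sublinear growth. Part (a) gives uniqueness, and uniqueness with Arzelà–Ascoli gives continuous dependence. Comparison with $0$ gives $Y_c\ge0$ on $[\theta,b]$. On $\{y_c>0\}$ we have
$$dy_c=c\,du-d\nu/y_c.\tag{5}$$
Let $\theta\le u_1<u_2$ with $y_c(u_2)>0$. Integrate $dy_c\le c\,du$ up to $u_2$, starting from the last zero of $y_c$ in $[u_1,u_2]$, or from $u_1$ if there is none. This gives $y_c(u_2)\le y_c(u_1)+c(u_2-u_1)$. The inequality is trivial if $y_c(u_2)=0$.

(c) For $h>0$ with $h'<0$, integration by parts gives
$$\int h\,d\nu-\frac{c^2}2\int\frac{h^2}{|h'|}=h(a)Y_c(a)+\int|h'|\,Y_c^- -\frac12\int|h'|\Big(y_c-\frac{ch}{|h'|}\Big)^2 .$$
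The function $Y_c$ is nondecreasing on $[a,\theta]$ and nonnegative on $[\theta,b]$, so $Y_c^-\le Y_c^-(a)$. If $Y_c(a)\le0$, the right side is therefore nonpositive, and $S\le c$.

If $Y_c(a)>0$ and $c>0$, take $h(u)=\exp\big(-\int_a^u c/(y_c+\delta)\big)$. The right side is at least $Y_c(a)-\delta^2/2$, which is positive for small $\delta>0$. So $S>c$. If $Y_0(a)>0$, then $Y_c(a)>0$ for small $c>0$, and so $S>0$.

(d) If $c<S$, then $y_c>0$ on $[a,\theta]$, and (5) gives $y_c\ge c(u-a)$ there. Since $Y_c(\theta)\le\nu([\theta,b])$, the bound on $S$ follows. If $S>0$, letting $c\uparrow S$ and using (c) shows that $c=S$ has the two stated properties.

Conversely, let $c>0$ have these properties. Then $S\le c$. Suppose $S<k<c$. By (a) and (c), $y_k\ge y_c$ and $y_k(a)=y_c(a)=0$. But (5) gives $d(y_k-y_c)\le(k-c)\,du$ on $(a,\theta]$, a contradiction.

(e) Here $y_c(a)=0$, so $y_c\le c(u-a)$ by (b). Now integrate (4). ∎

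Write $Y_c[F;a,b]$ for the solution associated with $d\nu=g\,|dM_aF|$. If $b=\gamma<a$, it is defined by applying the lemma in the variable $-u$. If $a=b$, it is zero.

## 4. The structure of fronts of positive speed

**Lemma 3.** *Let $(y,Q,\rho)$ be a triple of speed $c>0$.*

**(a)** *On $[0,\gamma]$, we have $y\ge cu$ and $Q$ is nondecreasing. The measure $\rho$ has no atoms.*

**(b)** *If $Q$ is constant on $(a,b)$ and $\rho((a,b))>0$, then $y$ vanishes on a nondegenerate subinterval, $y(a)\le0\le y(b)$, and $a>\gamma$.*

**(c)** *We have $c=\sigma_Q(0,1)$, and $y^2/2=Y_c[Q;0,1]$ on $[0,\gamma]$.*

**(d)** *For $m\in[\gamma,1]$,*
$$\tfrac12y^+(m)^2=Y_c[Q;m,1](m),\qquad\tfrac12y^-(m)^2=Y_c[Q;m,\gamma](m).$$
*Thus $y(m)>0$ if and only if $\sigma_Q(m,1)>c$, and $y(m)<0$ if and only if $\sigma_Q(m,\gamma)>c$.*

*In particular, $Q$ determines the speed and the triple.*

*Proof.* Part (a) is immediate from (3).

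(b) On $(a,b)$ we have $y\,d\rho=0$. So $\rho=0$ and $y'=c$ wherever $y\ne0$. Every component of $\{y<0\}$ in $(a,b)$ therefore extends to $a$, and every component of $\{y>0\}$ extends to $b$. The zero set of $y$ in $(a,b)$ is thus an interval. It has positive $\rho$-measure, so it is nondegenerate. Since $y\le0$ to its left and $y\ge0$ to its right, the other claims follow using (a).

(c), (d) By the chain rule, $W=(y^+)^2/2$ solves (4) with the measure $g\,y^+\rho$, and $W(1)=0$. For $m\le u_1<u_2<1$,
$$M_mQ(u_2)-M_mQ(u_1)\le\max_{u_1\le t\le u_2}\big(Q(t)-Q(u_1)\big)\le\int_{u_1}^{u_2}y^+d\rho.$$
Equality holds throughout if $y\ge0$ on $[m,u_2]$. So if $m\ge\gamma$ or $m=0$, we have $g\,dM_mQ\le g\,y^+d\rho$ on $[m,1]$. Lemma 2(a) gives $Y:=Y_c[Q;m,1]\le W$. Also, $Y\ge0$ to the right of $\gamma$.

If $m\ge\gamma$ and $y(m)\le0$, this proves $Y(m)=0=W(m)$. Otherwise $y(m)>0$ or $m=0$. Let $b$ be the first zero of $y$ strictly after $m$. Then $b>\gamma$, so $Y(b)=W(b)=0$. On $[m,b]$ the two functions solve the same equation, and hence coincide.

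This proves the first formula in (d), and it proves (c) by Lemma 2(d). The second formula in (d) follows by reversal, since $y^-(\gamma)=0$. The equivalences follow from Lemma 2(c). Finally, $c$ and $y$ determine the atomless measure $\rho$ through (3). ∎

Suppose now that the triple is admissible, so that $Q\ge P$. Then
$$M_mQ=\max\{Q(m),M_mP\}\qquad\text{for all }m\in[0,1].\tag{6}$$
The inequality $\ge$ is clear. If the maximum of $Q$ between $m$ and $u$ exceeds $Q(m)$, take the maximum point nearest to $m$. The function $Q$ is not constant near that point, so $Q=P$ there. This proves $\le$.

**Lemma 4.** *Let $(y,Q,\rho)$ be an admissible triple for $P$ of speed $c>0$, and let $m\in(\gamma,1)$ satisfy $Q(m)>P(m)$. If $y(m)\ge0$, then $\sigma_P(m,1)>c$. If $y(m)\le0$, then $\sigma_P(m,\gamma)>c$.*

*Proof.* Let $(a,b)$ be the component of $\{Q>P\}$ containing $m$. On it, $y'=c$.

Suppose $y(m)\ge0$, so that $y(b)\ge c(b-m)$. On $[b,1]$ we have $M_mP=M_bP=M_bQ$. By Lemma 3(d),
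$$Y_c[P;m,1](b)=y(b)^2/2\ge c^2(b-m)^2/2.$$
If $\sigma_P(m,1)\le c$, Lemma 2(e) would give $\int_m^b g\,dM_mP\le0$. This is impossible because $P(m)<P(b)$.

If $y(m)\le0$, then $y(a)<0$, so $a>\gamma$. The reversed argument then applies. ∎

## 5. Proof of Theorem 2(a)

The equivalence of $\sigma_P(0,1)>0$ with $\int g\,dM_0P>0$ is Lemma 2(c).

### Necessity and uniqueness

For an admissible triple with $c>0$, (6) gives $M_0Q=M_0P$ and $M_1Q=M_1P$. Lemma 3(c) gives $c=\sigma_P(0,1)$. Lemma 3(d) at $m=1$ gives $\sigma_P(1,\gamma)\le c$.

Let $(y,Q,\rho)$ and $(\tilde y,\tilde Q,\tilde\rho)$ be two such triples. They have the same speed, and $Q=\tilde Q=M_0P$ on $[0,\gamma]$. By (6) and Lemma 3(d), $y(m)=\tilde y(m)$ at every $m\ge\gamma$ where $Q(m)=\tilde Q(m)$.

Suppose $(a,b)\subset(\gamma,1)$ is a component of $\{Q>\tilde Q\}$. There $Q>P$, so $\rho((a,b))=0$. Since $y=\tilde y$ at both endpoints, (3) gives $\int_a^b g\,d\tilde\rho=0$. Hence $\tilde\rho((a,b))=0$ too. Both $Q$ and $\tilde Q$ are then constant on $[a,b]$, a contradiction.

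Exchanging the two triples gives $Q=\tilde Q$. By Lemma 3, the triples coincide.

### A local existence lemma

For existence, we first solve the problem for the least quasi-concave majorant of $P$. We then correct the solution in each valley of $P$, using the following lemma.

**Lemma 5.** *Let $c>0$, let $g>0$ on $(a,b)$, and let $P\le p=P(a)=P(b)$ on $[a,b]$. Suppose*
$$y_a\le0\le y_b,\qquad y_b-y_a<c(b-a).$$
*Then there are $y,Q\in C[a,b]$ and a locally finite measure $\rho\ge0$ on $(a,b)$ that solve (3) on $(a,b)$ and satisfy*
$$y(a)=y_a,\qquad y(b)=y_b,\qquad P\le Q\le p,\qquad\rho(\{Q>P\})=0.$$

*Proof.* Put $v_a=ca-y_a$ and $v_b=cb-y_b$. Then $ca\le v_a<v_b\le cb$.

*Penalization.* For $n\ge1$, consider
$$v'=n(P-Q)^+,\qquad Q'=\frac{cu-\min\{v,v_b\}}{g+1/n}\,v',\qquad v(a)=v_a,\quad Q(a)=q.$$
The right sides are continuous, and locally Lipschitz in $(v,Q)$. Since $v\ge v_a$, we have $|Q'|\le C_nv'$ with $C_n$ independent of $q$. So the solution exists on $[a,b]$ and depends continuously on $q$.

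For $q=p$ we have $v\equiv v_a$. On the other hand, $v(b)\le v_b$ implies $Q\le q+C_n(v_b-v_a)$, and hence
$$v_b-v_a\ge n(b-a)\big(\min P-q-C_n(v_b-v_a)\big).$$
This fails for very negative $q$. Thus some $q<p$ gives a solution $(v_n,Q_n)$ with $v_n(b)=v_b$. For this solution the truncation is inactive.

We have $Q_n\le p$, because $Q_n'=0$ wherever $Q_n\ge p$. Also $\int_a^b(P-Q_n)^+=(v_b-v_a)/n$. Using Helly's theorem, pass to a subsequence such that
$$v_n\to v\ \text{ pointwise on }[a,b],\qquad\liminf_n Q_n\ge P\ \text{ a.e.}$$

*Continuity of $v$.* Set $v(a-)=v_a$, $v(b+)=v_b$ and $G=1+\max g$. Suppose $v$ jumps at $m\in[a,b]$. Choose $t\ne cm$ with $v(m-)<t<v(m+)$, and let $u_n$ be the first point where $v_n=t$. Then $u_n\to m$. Moreover $Q_n(u_n)\le P(u_n)$, since $v_n$ is not constant near $u_n$.

If $t<cm$, then $m>a$, because $t>v_a\ge ca$. For $u<m$ with $cu>t$, and large $n$, integration over $[u,u_n]$ gives
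$$Q_n(u_n)-Q_n(u)\ge(cu-t)(t-v_n(u))/G.$$
Hence $P(m)-P(u)\ge(cu-t)(t-v(m-))/G$ for a.e. such $u$. As $u\uparrow m$, this contradicts the continuity of $P$.

If $t>cm$, then $m<b$, because $t<v_b\le cb$. For $u>m$ with $cu<t$, and large $n$, integration over $[u_n,u]$ gives
$$Q_n(u_n)-Q_n(u)\ge(t-cu)(v_n(u)-t)/G.$$
This yields the same contradiction as $u\downarrow m$.

*Passage to the limit.* The monotone functions $v_n$ have a continuous limit, so they converge uniformly. On each compact subinterval of $(a,b)$, we have $|Q_n'|\le Cv_n'$ uniformly in $n$. The $Q_n$ are therefore locally equicontinuous, and they are bounded at almost every point.

A subsequence converges locally uniformly to some $Q$ with $P\le Q\le p$. These bounds extend $Q$ continuously to $[a,b]$. Since $dv_n\to dv$ weakly, we get $dQ=(cu-v)\,dv/g$. On each compact subset of $\{Q>P\}$, we have $v_n'=0$ for large $n$. Now take $y=cu-v$ and $d\rho=dv/g$. ∎

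### Existence

Assume that $c:=\sigma_P(0,1)>0$ and $c\ge\sigma_P(1,\gamma)$. By Lemma 2(d), $c$ is finite.

**Step 1: the majorant.** Let $u_*$ be the first maximum point of $P$. Since $\int g\,dM_0P>0$, we have $u_*>\gamma$. Define
$$(U,z)=\begin{cases}\big(M_0P,\ \sqrt{2Y_c[P;0,1]}\big)&\text{on }[0,u_*],\\[2pt]\big(M_1P,\ -\sqrt{2Y_c[P;1,\gamma]}\big)&\text{on }[u_*,1].\end{cases}$$
The function $M_0P$ is constant on $[u_*,1]$, and $M_1P$ is constant on $[0,u_*]$. So both expressions for $z$ vanish at $u_*$.

By Lemma 2, $z$ is well defined and continuous, $z(0)=z(1)=0$, and $z\ge cu$ on $[0,\gamma]$. Moreover, $z-cu$ is nonincreasing on $[\gamma,1]$, and
$$d(z^2/2)=cz\,du-g\,dU\quad\text{on }[0,1].$$

Put $d\rho_0=dU/z$ on $(0,\gamma]$ and $d\rho_0=(c\,du-dz)/g$ on $(\gamma,1)$. Then $\rho_0\ge0$, and the chain rule gives both equations (3). In particular $d\rho_0=dU/z$ near $\gamma$, so $\rho_0$ is locally finite. Thus $(z,U,\rho_0)$ is a triple for the potential $U$.

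**Step 2: the valleys.** We have $U\ge P$, and $U$ is constant on each component $(a,b)$ of $\{U>P\}$. If $\rho_0((a,b))>0$, then Lemma 3(b) and (3) give
$$a>\gamma,\qquad z(a)\le0\le z(b),\qquad z(b)-z(a)<c(b-a).$$
On every such component, replace $(z,U,\rho_0)$ by a solution from Lemma 5 with the same endpoint values. Call the result $(y,Q,\rho)$.

There may be infinitely many modified intervals. On each of them,
$$|y-z|\le c(b-a),\qquad|Q-U|\le\operatorname{osc}_{[a,b]}P,$$
$$\int_a^b g\,d\rho=\int_a^b g\,d\rho_0,\qquad Q(b)-Q(a)=U(b)-U(a)=0.$$
The first line shows that $y-z$ and $Q-U$ are uniformly convergent sums of continuous functions. So $y$ and $Q$ are continuous.

The second line shows that $|g|\rho$ is finite. The modified intervals stay away from $\gamma$, because $z(a)\le0<z(\gamma)$. Hence $\rho$ is locally finite.

By the second line and countable additivity, the integrated form of (3) holds between any two points of $(0,1)$ outside the modified intervals. It also holds within each modified interval, so it holds everywhere. Finally, $Q\ge P$ and $\rho(\{Q>P\})=0$. We have constructed an admissible triple for $P$. ∎

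## 6. Proofs of Theorem 1 and Theorem 2(b)

**Proof of Theorem 1(b).** Let $c=0$. Then $y$ is nondecreasing on $[0,\gamma]$ and nonincreasing on $[\gamma,1]$. So $y\ge0$, $Q$ is nondecreasing, and
$$y(u)^2/2=-\int_0^u g\,dQ.\tag{7}$$
Taking $u=1$ proves necessity.

Conversely, let $Q$ be nondecreasing with $\int g\,dQ=0$, and define $y\ge0$ by (7). Then $y(\gamma)^2=\int|g|\,dQ$.

If $Q$ is not constant, $\{y>0\}$ is an open interval that contains $\gamma$ and carries $dQ$. Put $d\rho=dQ/y$ on this interval and $\rho=0$ elsewhere. Then (3) holds and $|g|\rho$ is finite, so $\rho$ is locally finite. This gives a triple. It is the only stationary triple with this $Q$, since $y(\gamma)>0$ excludes atoms.

If $Q$ is constant, then $y=0$, and (3) says exactly that $\rho=t\delta_\gamma$ with $t\ge0$. A value $t>0$ is allowed if and only if $P(\gamma)=P(0)$. These triples give the step functions in (a).

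**Proof of Theorem 1(a).** By the preceding argument, Lemma 3 and (S), it remains to show that $Q$ determines the sign of the speed. Suppose $Q$ belongs to a front with $c>0$ and to one with $c\le0$.

The first front makes $Q$ nondecreasing on $[0,\gamma]$, and the second makes it nondecreasing on $[\gamma,1]$. Lemmas 3(c) and 2(c) then give $\int g\,dQ>0$ from the first front. The second gives $\int g\,dQ\le0$, by (b) or by (S). This is a contradiction. The remaining pair of signs follows by (S).

**Proof of Theorem 1(c).** Lemma 3 shows that (C1) and (C2) are necessary. On each component of $\{Q\ne P\}$ we have $y'=c$, so $y$ vanishes there at most once. Lemma 3(d) then gives (C3).

Conversely, assume (C1)–(C3). Apply Theorem 2(a) to the potential $Q$. It gives a triple $(y,\hat Q,\rho)$ for $Q$, of speed $c$, with $\hat Q\ge Q$. On $[0,\gamma]$ we have $\hat Q=M_0Q=Q$.

We claim that $\hat Q=Q$ everywhere. Suppose $(a,b)\subset(\gamma,1)$ is a component of $\{\hat Q>Q\}$. By Lemma 4 and (C2), $y$ has no zero in $(a,b)$. Assume $y>0$ there; the other case follows by reversal. Lemma 4 and (C2) then give
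$$\sigma_Q(m,\gamma)\le c\qquad\text{for all }m\in(a,b).$$

Fix $b'\in(a,b)$. Since $Q(b')<Q(a)$, there is $k>0$ such that $Q(u)+ku$ attains its minimum over $[a,b']$ at some $m>a$. Thus $Q(u)\ge Q(m)+k(m-u)$ on $[a,m]$. For small $\delta>0$, it follows that
$$\int_{m-\delta}^m g\,|dM_mQ|\ge\tfrac12g(m)k\delta.$$
But Lemma 2(e), reversed, bounds this integral by $c^2\delta^2/2$. This contradiction proves the claim.

Now (C3) and Lemma 3(a),(d) show that $y\ne0$ a.e. on $\{Q\ne P\}$. By Lemma 3(b), $\rho$ vanishes on every component of that set. So $(y,Q,\rho)$ is a triple for $P$. ∎

**Proof of Theorem 2(b).** Put $\overline P=M_0P$ and $\underline P(u)=\min_{[u,1]}P$. Since $M_1P$ is constant, $\sigma_P(1,\gamma)=0$. So Theorem 2(a) gives an admissible front if $\int g\,d\overline P>0$. By (S), it also gives one if $\int g\,d\underline P<0$.

Otherwise $\int g\,d\overline P\le0\le\int g\,d\underline P$. For $p\in[P(0),P(1)]$, let
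$$R_p=\max\{\underline P,\min\{p,\overline P\}\}.$$
Where $R_p>P$, it equals $\min\{p,\overline P\}$, and $\overline P$ is locally constant. Where $R_p<P$, it equals $\max\{\underline P,p\}$, and $\underline P$ is locally constant. So $R_p$ is a nondecreasing reduction of $P$.

These reductions form a path from $\underline P$ to $\overline P$, continuous in the uniform norm. Since they are monotone, $\int g\,dR_p$ is continuous in $p$, and it vanishes for some $p$. Theorem 1(b) gives a stationary front, which is admissible. ∎

## 7. Three-branch potentials

**Proof of Theorem 3.** Every component of $\{Q\ne P\}$, for a reduction $Q$, contains $\alpha$ or $\beta$. A nondecreasing reduction agrees with $P$ at no more than one point of $[\alpha,\beta]$, so it is constant there. Hence the nondecreasing reductions are exactly the $Q_p$ with $p\in L$. Theorem 1(a) handles constant $Q_p$, and in particular gives item (b).

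*Step 1: which nonconstant $Q_p$ occur.* Write $\ell,r,A,B,J$ for the values at $p$. If $J=0$, the proof of Theorem 1(b) gives a front with $\rho((\ell,r))=0$.

Let $J>0$, and put $c=\sigma_{Q_p}(0,1)>0$, $Y_k=Y_k[Q_p;0,1]$ and $y_k=\sqrt{2Y_k^+}$. Step 1 of Section 5 gives a triple $(y_c,Q_p,\rho_0)$ for the potential $Q_p$. By Theorem 1(a), applied to that potential, this is the only candidate. It is a triple for $P$ exactly when $\rho_0((\ell,r))=0$.

If $\ell\le\gamma$, this holds by Lemma 3(b), and $A=0$.

If $\ell>\gamma$, put $f(k)=y_k(r)-k(r-\ell)$. Solving (4) on $[\ell,r]$ gives $y_k(\ell)=f(k)^+$. The function $f$ is continuous and strictly decreasing to $-\infty$, and $f(0)\ge0$. By Lemma 2(c) on $[\ell,1]$, its zero is $B$. Therefore
$$\rho_0((\ell,r))=0\iff f(c)\ge0\iff c\le B\iff Y_B(0)\le0\iff A\le B.$$
The last two equivalences are Lemma 2(c) on $[0,1]$ and on $[0,\ell]$; the latter applies because $Y_B(\ell)=0$.

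If $J<0$, use (S). Since $r\ge\beta\ge\gamma$, this leads to the case $\ell\le\gamma$ above, so the front exists.

Whenever $J\le0$, we have $\int_0^\ell g\,dP\le0$, so $A=0$. Thus $A\le B$ is the criterion in all cases. The only jump interval is $(\ell,r)$, since $Q_p$ is strictly increasing elsewhere.

*Step 2: the speed.* Put $S(p)=\sigma_{Q_p}(0,1)$. The speed $c(p)$ is $S(p)$ minus the corresponding quantity after (S). By Lemma 2(c), it has the sign of $J(p)$.

For continuity, it suffices to treat $S$. This function is bounded by Lemma 2(d), and $g\,dQ_p$ is continuous in $p$ in total variation. Suppose $p_n\to p$ and $S(p_n)\to s$. If $s>0$, the characterization in Lemma 2(d) passes to the limit, so $S(p)=s$. If $s=0$, Lemma 2(b),(c) give $S(p)\le k$ for every $k>0$. Hence $S$ is continuous.

Now let $\alpha\le\gamma\le\beta$, so that $A\equiv0$. Take $p<\tilde p$, and put $d\nu=g\,dQ_p$ and $d\tilde\nu=g\,dQ_{\tilde p}$. Then $\tilde\nu\le\nu$, and the two measures differ on $[0,\gamma]$. In particular $J(\tilde p)<J(p)$.

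Suppose $0<c(p)\le c(\tilde p)$. Lemma 2(a) gives $\tilde y\le y$ for the corresponding triples. On $(0,\gamma]$, the measure
$$d(y-\tilde y)=(c(p)-c(\tilde p))\,du+\frac{d|\nu|}{y}-\frac{d|\tilde\nu|}{\tilde y}$$
is then nonpositive and nonzero. Since $y(0)=\tilde y(0)$, we get $y(\gamma)<\tilde y(\gamma)$, a contradiction.

The case $c(p)\le c(\tilde p)<0$ is excluded by (S). The case $c(p)\le0\le c(\tilde p)$ contradicts $J(\tilde p)<J(p)$. So $c$ is strictly decreasing.

*Step 3: fronts whose reduced potential is not nondecreasing.* Such a front has $c\ne0$. Suppose $c>0$. The set $\{y<0\}$ is nonempty.

Let $t$ be the left endpoint of one of its components. Then $y(t)=0$, and $\rho$ charges every interval $(t,t+\delta)$, since otherwise $y=c(u-t)>0$ there. So there are points $u\downarrow t$ with $P(u)=Q(u)<Q(t)=P(t)$. This forces $t\in[\alpha,\beta)$.

Hence $t_0=\inf\{y<0\}$ lies in $[\alpha,\beta)$. We have $y\ge0$ on $[0,t_0]$ and $y(t_0)=0$, so $\rho$ charges every interval $(t_0-\delta,t_0)$. There are thus points $u\uparrow t_0$ with $P(u)=Q(u)\le Q(t_0)=P(t_0)$. This forces $t_0=\alpha$.

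Consequently $y(\alpha)=0$, $\gamma<\alpha$, and $Q=P$ on $[0,\alpha]$. Lemma 2(d), applied to $y^2/2$ on $[0,\alpha]$, gives $c=c_\alpha$. By (S), the case $c<0$ would require $\gamma>\beta$, which we have excluded.

The set $\{Q\ne P\}$ is either empty or one interval containing $\beta$. In the latter case, its left endpoint exceeds $\alpha$, because $Q$ is not nondecreasing. In both cases $Q\ge P$. So the front is the unique admissible front of Theorem 2(a).

*Step 4: when this front exists.* Let $\gamma<\alpha$.

Suppose $P(1)<P(\alpha)$. Then $M_0P$ is constant on $[\alpha,1]$, so $\sigma_P(0,1)=c_\alpha$ by Lemma 2(c). Also $\sigma_P(1,\gamma)>0$, and no reduction $Q\ge P$ is nondecreasing. Theorem 2(a) gives the criterion $c_\alpha\ge\sigma_P(1,\gamma)$.

Suppose $P(1)\ge P(\alpha)$, and put $p=P(\alpha)$. Then $M_0P=Q_p$ and $A(p)=c_\alpha$. The admissible front of positive speed exists exactly when $J(p)>0$. By (6), its reduced potential is nondecreasing exactly when it equals $Q_p$. By Step 1 and uniqueness, this happens exactly when $c_\alpha\le B(p)$. Since $c_\alpha>B(p)$ already implies $J(p)>0$, we obtain the stated criterion.

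*Step 5: continuity of this front.* It is continuous exactly when $Q=P$. In that case (3) gives $y\le0$ on $(\alpha,\beta)$ and $y\ge0$ on $(\beta,1)$, so $y(\beta)=0$. By Lemma 3(d), both $\sigma_P(\beta,1)$ and $\sigma_P(\beta,\gamma)$ are at most $c_\alpha$. If instead $Q\ne P$, then $Q(\beta)>P(\beta)$, and Lemma 4 shows that one of them exceeds $c_\alpha$. ∎

**Proof of Corollary 4.** We start with a smooth bistable $g$ and add nonnegative smooth bumps supported in $(\gamma,1)$. Taking $h=e^{\pm u}$ in (2) shows that $\sigma_F(a,b)$ becomes arbitrarily large if a large bump is placed where $M_aF$ is strictly monotone.

(a) Take $\gamma<\alpha$. The number $\sigma_P(1,\gamma)$ depends only on $g|_{[\alpha,\beta]}$. It is finite by Lemma 2(d), reversed, with $\theta=\beta$. Enlarge $g$ in $(\gamma,\alpha)$ until $c_\alpha\ge\sigma_P(1,\gamma)$. Then enlarge $g$ in $(\beta,1)$ until $\sigma_P(\beta,1)>c_\alpha$. Theorem 3(c) gives a discontinuous front.

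(b) Here $L=[P(\beta),P(1)]$ and $\ell_0:=\ell(P(\beta))>0$. Take $\gamma<\ell_0$. Lemma 2(d), with $\theta=r(p)$, gives
$$B(p)\le\frac1{\beta-\alpha}\Big(2\int_\beta^1g\,dP\Big)^{1/2}.$$
Enlarge $g$ in $(\gamma,\ell_0)$ until $A>B$ throughout $L$. Then enlarge $g$ just to the right of $\alpha$ until $\sigma_P(1,\gamma)>c_\alpha$. The list in Theorem 3 is now empty. ∎

**Remark.** In the setting of [1] with $P(1)>P(0)$, we have $Q_p\ge P$ only for $p=P(\alpha)$, and $Q_p\le P$ only for $p=P(\beta)$. Since $c(p)$ is strictly decreasing, at most one front is admissible. When there is one, it minimizes $|c|$.

## 8. Two complements

### Viscous limits are admissible

Let $\varphi_\varepsilon\in C^1(\mathbb R;[0,1])$ be nonincreasing travelling-wave profiles, of speeds $c_\varepsilon$, for
$$u_t=(P(u)+\varepsilon u_t)_{xx}+g(u).$$
Suppose that, as $\varepsilon\downarrow0$, we have $c_\varepsilon\to c$ and $\varphi_\varepsilon\to\varphi$ a.e., where $\varphi$ is a front of speed $c$. Then $\varphi$ is admissible.

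It suffices to treat $c>0$. The functions $w_\varepsilon=P(\varphi_\varepsilon)-\varepsilon c_\varepsilon\varphi_\varepsilon'$ converge to $w=P(\varphi)$ in $L^1_{\rm loc}$ and satisfy $(w_\varepsilon'+c_\varepsilon\varphi_\varepsilon)'=-g(\varphi_\varepsilon)$. So they are locally uniformly Lipschitz, and they converge locally uniformly.

Let $u$ lie in the jump interval of $\varphi$ at $\xi$. Choose $\xi_\varepsilon\to\xi$ with $\varphi_\varepsilon(\xi_\varepsilon)=u$. Then $Q(u)=\lim w_\varepsilon(\xi_\varepsilon)\ge P(u)$, as required.

### Monostable reactions

For monostable $g$, continuous fronts with sign-changing diffusivity are treated in [3]. Shock fronts with logistic kinetics were observed numerically in [8], where their analysis was left for future work.

**Theorem 5.** *Let $P,g\in C[0,1]$, with $g(0)=g(1)=0$ and $g>0$ on $(0,1)$. An admissible front of speed $c>0$ exists if and only if*
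$$c\ge\max\{\sigma_P(0,1),\sigma_P(1,0)\}.$$
*For each such $c$, it is unique.*

*Proof.* Put $\gamma=0$. Lemma 1 holds unchanged, and $\rho$ has no atoms because $g>0$. The proofs of Lemma 3(d), of identity (6), and of Lemma 3(b) without the conclusion $a>\gamma$ are also unchanged.

Necessity follows from (6) and Lemma 3(d) at $m=0$ and $m=1$. For fixed $c$, Lemma 3(d) shows that $Q$ determines the triple, so the uniqueness argument of Section 5 applies.

For existence, define $U$ and $z$ as in Step 1 of Section 5, using the given $c$. The equalities $z(0)=z(1)=0$ now follow from Lemma 2(b),(c). Set $d\rho_0=(c\,du-dz)/g$ on all of $(0,1)$. Step 2 then applies, because Lemma 5 requires $g>0$ only on the open interval, and finiteness of $g\rho$ makes $\rho$ locally finite. ∎
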